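# Inclusion Checking of Deterministic Regular Expressions with Counting is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of inclusion for deterministic regular expressions with counting, the content models of XML Schema. The problem was known to be coNP-hard and in EXPSPACE. We show that it is PSPACE-complete, and that the same holds for inclusion of whole schemas. The upper bound for equivalence also improves from EXPSPACE to PSPACE. Hardness holds already for strongly deterministic expressions without nested counters. Membership follows from a translation to deterministic automata whose states have linearly many bits. To obtain it, we split each counting constraint into two unilateral constraints and show that one extremal counter value for each side, together with a three-valued flag, is all that has to be stored.

## 1 Introduction

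Regular expressions with counting extend ordinary expressions with the operator $r^{[m,n]}$, which asks for between $m$ and $n$ repetitions of $r$. XML Schema uses them to describe the children of an element, and requires them to be *deterministic*. This means that, as a word is read from left to right, each letter can be matched to only one of its occurrences in the expression. For example, $(a+b)^*a$ is not deterministic, while
$$r_0=(a^{[2,3]}+b)^{[3,4]}$$
is. Inclusion is a basic static question about these expressions. One has to decide it to know whether a type restricts another, or whether a new version of a schema accepts all the old documents.

Without counting, determinism makes inclusion tractable, because the expression translates into a small deterministic automaton [1]. With counting and without determinism, inclusion is EXPSPACE-complete [4, 12]. The combination prescribed by XML Schema has been harder to classify. Kilpeläinen proved it coNP-hard in 2004 [7]. Gelade, Gyssens and Martens [3] obtained a PSPACE upper bound for the subclass of *strongly* deterministic expressions, and showed that this subclass is strictly less expressive. We know of no upper bound below EXPSPACE for the full class, and of no lower bound above coNP for either class.

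We close both gaps: inclusion is PSPACE-complete for deterministic and for strongly deterministic expressions. The upper bound comes from a single-exponential translation into deterministic finite automata (DFA). The general method, which unfolds the counters and applies the subset construction, gives only a doubly exponential bound.

The main difficulty is that determinism does not fix the values of the counters. In $r_0$, the word $a^6$ may be two iterations of the outer counter or three. In general, exponentially many counter valuations are possible after one prefix.

Krishna, Madnani, Majumdar and Pandya [9] overcame a similar difficulty for alternating timed automata. They observed that under *unilateral* guards, which bound a clock from one side only, an extremal valuation can replace all the valuations it dominates. The tree shape of their automata then leaves one valuation per location. We take this idea from them. Our constraints are two-sided, so no single valuation dominates. We show that the tree shape of the expression allows the two sides to be checked separately, each on its own extremal value, and that the two values can be kept in bounded memory.

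Section 2 gives the definitions. Section 3 proves the upper bound and Section 4 the lower bound. Section 5 lifts the result to schemas. Section 6 discusses related work and open questions.

## 2 Preliminaries

Intervals $[m,n]$ are sets of integers.

**Expressions.** Expressions over an alphabet $\Sigma$ are given by
$$r::=a\mid r+r\mid r\cdot r\mid r^{[m,n]},$$
where $a\in\Sigma$, $0\le m\le n\le\infty$, $m$ is finite and $n\ge1$. The last form is an *iteration*, and $L(r^{[m,n]})=\bigcup_{k\in[m,n]}L(r)^k$. We write $r^k$, $r^?$, $r^*$ and $r^+$ for the bounds $[k,k]$, $[0,1]$, $[0,\infty]$ and $[1,\infty]$. A *counter* is an iteration other than the last three. An expression is *flat* if no counter occurs inside another.

The symbols $\varepsilon$ and $\emptyset$ can be rewritten away unless the language is $\{\varepsilon\}$ or $\emptyset$, and we ignore these two trivial cases. Hence every subexpression matches some nonempty word. A subexpression is *nullable* if it matches $\varepsilon$.

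**Size.** The size $|r|$ is the length of $r$, with bounds written in binary. For an iteration $v$ with bounds $[m,n]$, let $\mu_v=n$ if $n$ is finite, and $\mu_v=\max(m,1)$ otherwise. The *unfolded size* is $\|r\|=\sum_x\prod_v\mu_v$, where $x$ ranges over the leaves of $r$ and $v$ over the iterations above $x$. Thus $\|r\|\le2^{O(|r|)}$.

**Positions and determinism.** The leaves of $r$ are its *positions*. Treating each position as a separate letter gives the *marked language* $\bar L(r)$. Replacing positions by their labels maps $\bar L(r)$ onto $L(r)$. A word of positions is *viable* if it is a prefix of a word of $\bar L(r)$.

The expression is *deterministic* if there are no word $u$ and distinct positions $x,y$ with the same label such that $ux$ and $uy$ are both viable. This is called weak determinism in [3]. It is *strongly deterministic* if, in addition, the parse so far and the next letter determine which iterations end and begin before that letter [3]. The expression $r_0$ is not strongly deterministic.

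### 2.1 The Syntax Tree

For a node $v$ of the syntax tree, let $P_v$ be the set of positions below $v$. Let $N_v\subseteq P_v^+$ be the set of nonempty words in the marked language of the subexpression at $v$.

**Iterations.** Let $v=c^{[m,n]}$. Put $n_v=n$. Put $m_v=1$ if $c$ is nullable, and $m_v=\max(m,1)$ otherwise. Then
$$N_v=\bigcup_{j\in[m_v,n_v]}N_c^{\,j}.\tag{1}$$

**Binary nodes.** Let $v$ be a union or a concatenation. A child of $v$ is *tight* if $v$ is a concatenation and the other child is not nullable. Otherwise it is *loose*. The set $N_v$ consists of the words of $N_c$ for each loose child $c$ and, if $v$ is a concatenation, the words of $N_{\rm left}N_{\rm right}$. Put $\theta_v=1$ if both children are tight, and $\theta_v=0$ otherwise.

Every $u\in P_v^+$ splits uniquely as $u_1\cdots u_\ell$, where each $u_i$ is a maximal factor over the positions of one child $c_i$. These factors are the *blocks* of $u$. If $v$ is a concatenation, a *junction* is a place where a block of the left child is followed by a block of the right child. Unions have no junctions. Let $j(u)$ be the number of junctions in $u$.

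## 3 Inclusion Checking for Deterministic Expressions

Our main theorem is the following.

**Theorem 1.** *Deciding whether $L(e)\subseteq L(f)$ for deterministic expressions $e,f$ is PSPACE-complete. Membership holds even if $e$ is arbitrary. Hardness holds even if $e$ and $f$ are strongly deterministic and either (a) both are flat, or (b) every counter has the form $r^2$.*

Hardness is proved in Section 4. Membership follows from the next theorem.

**Theorem 2.** *For every expression $r$, the language $\bar L(r)$ is recognized by a DFA with at most $\|r\|^4+2$ states. Each state is a string of $O(|r|)$ bits, and transitions and acceptance are computable in time polynomial in $|r|$. If $r$ is deterministic, the same holds for $L(r)$.*

The proof has three steps. (1) We describe all parses of a word by two numbers per node. (2) We bound the information needed about these numbers. (3) We update this information letter by letter. The expression $r_0$ is our running example.

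### 3.1 From Parses to Intervals

#### 3.1.1 Intuition

- **Observation 1.** The constraint "between $m$ and $n$ iterations" is the conjunction of two unilateral constraints. For "at most $n$", a parse with fewer iterations is always at least as good. For "at least $m$", a parse with more iterations is.
- **Observation 2.** Both extremes are needed. In $r_0$, the word $a^6$ is accepted only as $aa\cdot aa\cdot aa$, and $a^6bb$ only as $aaa\cdot aaa\cdot b\cdot b$. However, suppose the possible iteration counts form an interval. It meets $[m,n]$ iff its minimum is at most $n$ and its maximum is at least $m$. The two constraints can then be checked on different parses.
- **Observation 3.** In general the counts do not form an interval: $aaa$ is one or three iterations of $a+aaa$, but not two. We show that such holes disappear for words of positions, since each position lies on a single branch of the tree. Determinism lets us recover the positions from the letters.

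#### 3.1.2 Interval Lemma

For $u\in P_v^+$, let
$$K_v(u)=\{k\ge1: u\in N_v^{\,k}\}.$$
Call $u$ *valid* for $v$ if $K_v(u)\neq\emptyset$. Call it *open* for $v$ if it is a prefix of a valid word. For every $u\in P_v^+$, valid or not, we define two numbers.

- If $v$ is a leaf, $\mathrm{lo}_v(u)=\mathrm{hi}_v(u)=|u|$.
- If $v$ is an iteration with child $c$,
$$\mathrm{lo}_v(u)=\lceil \mathrm{lo}_c(u)/n_v\rceil,\qquad \mathrm{hi}_v(u)=\lfloor \mathrm{hi}_c(u)/m_v\rfloor,$$
where the first quantity is $1$ if $n_v=\infty$.
- If $v$ is binary,
$$\mathrm{lo}_v(u)=\sum_i\mathrm{lo}_{c_i}(u_i)-j(u),\qquad \mathrm{hi}_v(u)=\sum_{i:\ c_i\text{ loose}}\mathrm{hi}_{c_i}(u_i)+\theta_v\,j(u).$$

**Proposition 3.** *For a single position $y$, we have $\mathrm{lo}_v(y)=1$ and $\mathrm{hi}_v(y)\in\{0,1\}$. Appending a position to $u$ increases each of $\mathrm{lo}_v(u)$ and $\mathrm{hi}_v(u)$ by $0$ or $1$.*

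*Proof.* By induction on $v$. The only case that is not immediate is a position $y$ that starts a new block, of a child $c$ of a binary node. Let $\iota=1$ if this creates a junction, and $\iota=0$ otherwise. Then $\mathrm{lo}_v$ increases by $1-\iota$. The value $\mathrm{hi}_v$ increases by $\mathrm{hi}_c(y)$ if $c$ is loose, and by $\theta_v\iota$ if $c$ is tight. ∎

The next two lemmas are proved in Appendix A.

**Lemma 4 (Interval Lemma).** *If $u$ is valid for $v$, then $K_v(u)=[\mathrm{lo}_v(u),\mathrm{hi}_v(u)]$. Moreover, for $u\in P_v^+$:*

- *If $v$ is a leaf, $u$ is valid.*
- *If $v$ is an iteration, $u$ is valid iff it is valid for the child and $\mathrm{lo}_v(u)\le\mathrm{hi}_v(u)$.*
- *If $v$ is binary, $u$ is valid iff*
  - *(V1) every block is valid for its child,*
  - *(V2) every block $u_i$ of a tight child has $\mathrm{lo}_{c_i}(u_i)=1$,*
  - *(V3) the first block does not belong to a tight right child, and*
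  - *(V4) the last block does not belong to a tight left child.*

**Lemma 5.** *If $u$ is open for $v$, then it is a prefix of a word of $N_v^{\,\mathrm{lo}_v(u)}$. Moreover, for $u\in P_v^+$:*

- *If $v$ is a leaf, $u$ is open.*
- *If $v$ is an iteration, $u$ is open iff it is open for the child.*
- *If $v$ is binary, $u$ is open iff its last block is open, all other blocks are valid, and (V2) and (V3) hold.*

Applying these lemmas at the root, and using that $\mathrm{lo}$ never decreases, gives the following.

**Corollary 6.** *A nonempty word $u$ is in $\bar L(r)$ iff it is valid for the root and $\mathrm{lo}_{\rm root}(u)=1$. It is viable iff it is open for the root and $\mathrm{lo}_{\rm root}(u)=1$.*

### 3.2 Bounding the Size of Configurations

Under a star, $\mathrm{lo}$ and $\mathrm{hi}$ grow without bound. Remainders are enough to pass their increments up the tree. But Lemma 4 also requires comparing the two numbers, that is, testing the sign of the *slack*
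$$d_v(u)=\mathrm{hi}_v(u)-\mathrm{lo}_v(u).$$
The next lemma shows that three values suffice for this test.

**Lemma 7 (Bounding Lemma).**

1. *If $u$ is open for $v$, then $d_v(u)\ge-1$.*
2. *If $w$ is valid for $v$ and $u$ is a nonempty prefix of $w$, then $d_v(w)\ge d_v(u)-1$. If $v$ is an iteration, it suffices that $w$ is valid for its child.*

*Proof.* By induction on $v$. At a leaf the slack is $0$.

Let $v$ be an iteration with child $c$. If $n_v=\infty$, then $\mathrm{lo}_v$ is constantly $1$, and both claims follow from Proposition 3. Otherwise, for every integer $t\ge0$,
$$\lceil(t+1)/n_v\rceil=\lfloor t/n_v\rfloor+1\le\lfloor t/m_v\rfloor+1.\tag{2}$$
For the first claim, take $t=\mathrm{hi}_c(u)$. By induction $\mathrm{lo}_c(u)\le t+1$, so (2) gives $\mathrm{lo}_v(u)\le\mathrm{hi}_v(u)+1$. For the second claim, take $t=\mathrm{hi}_c(w)-\mathrm{hi}_c(u)\ge0$. By induction $\mathrm{lo}_c(w)-\mathrm{lo}_c(u)\le t+1$. Hence
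$$\mathrm{lo}_v(w)-\mathrm{lo}_v(u)\le\lceil(t+1)/n_v\rceil\le\lfloor t/m_v\rfloor+1\le\mathrm{hi}_v(w)-\mathrm{hi}_v(u)+1.$$

Let $v$ be binary and $u$ open. Put $\chi(u)=1$ if the last block belongs to a tight left child, and $\chi(u)=0$ otherwise. Blocks alternate between the children. So a tight left child has $j(u)+\chi(u)$ blocks, and by (V3) a tight right child has $j(u)$ blocks. By (V2), each of these blocks has $\mathrm{lo}=1$. Substituting in the definitions gives
$$d_v(u)=\sum_{i:\ c_i\text{ loose}}d_{c_i}(u_i)+\eta_v\,j(u)-\chi(u),\tag{3}$$
where $\eta_v=1$ if both children are loose, and $\eta_v=0$ otherwise.

Valid blocks have nonnegative slack by Lemma 4. So only the last block can contribute negatively to (3). It contributes at least $-1$, through the sum if its child is loose and through $\chi$ if its child is tight. This proves the first claim.

For the second, compare (3) for $u$ and for $w$. All blocks of $u$ but the last are blocks of $w$. The last one is a prefix of a valid block of $w$, so its term, if present, falls by at most $1$. The remaining blocks of $w$ are valid and contribute nonnegative terms. Finally, $j(w)\ge j(u)$, and $\chi(w)=0$ by (V4). ∎

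### 3.3 From Expressions to Deterministic Automata

Let $u$ be a nonempty viable word ending in the position $x$. For each node $v$ on the path from the root to $x$, let $u^v$ be the longest suffix of $u$ in $P_v^+$. Let $c$ be the child of $v$ on this path. If $v$ is an iteration, then $u^c=u^v$. If $v$ is binary, then $u^c$ is the last block of $u^v$. By Corollary 6 and Lemma 5, each $u^v$ is open for $v$.

The *summary* $\sigma(u)$ consists of $x$ and one triple for each iteration $v$ above $x$, with child $c$:

- $\alpha_v=\mathrm{lo}_c(u^v)\bmod n_v$, or $0$ if $n_v=\infty$.
- $\beta_v=\mathrm{hi}_c(u^v)\bmod m_v$.
- $\gamma_v=1$ if $m_v=1$, or if $d_v(u')\ge1$ for some nonempty prefix $u'$ of $u^v$. Otherwise $\gamma_v=d_v(u^v)$, which is $-1$ or $0$ by Lemma 7.

Thus $\alpha_v$ and $\beta_v$ are two copies of the counter, one for each unilateral constraint.

**Lemma 8.** *From $\sigma(u)$ one can, in time polynomial in $|r|$,*

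1. *decide for each $v$ on the path to $x$ whether $u^v$ is valid for $v$, and*
2. *decide for each position $y$ whether $uy$ is viable, and if so compute $\sigma(uy)$.*

*Proof.* (1) We proceed upwards from $x$, where the answer is yes. Let $c$ be the child of $v$ on the path.

Suppose $v$ is binary. Since $u^v$ is open, Lemmas 4 and 5 show that it is valid iff $u^c$ is valid for $c$ and $c$ is not a tight left child.

Suppose $v$ is an iteration. We claim that $u^v$ is valid for $v$ iff it is valid for $c$ and $\gamma_v\ne-1$. If $\gamma_v\in\{-1,0\}$, this is Lemma 4. Let $\gamma_v=1$ and let $u^v$ be valid for $c$. If $m_v=1$, then $N_c\subseteq N_v$, so $u^v$ is valid for $v$. Otherwise some prefix has slack at least $1$. Then $d_v(u^v)\ge0$ by Lemma 7(2), and Lemma 4 applies.

(2) Let $z$ be the lowest common ancestor of $x$ and $y$. It is the leaf $x$ if $y=x$, and a binary node otherwise. For $z$ and its ancestors $v$, the longest suffix of $uy$ over $P_v$ is $u^vy$. For the nodes strictly below $z$ on the path to $y$, it is the single position $y$, and everything about this word can be computed from the definitions and Lemma 5.

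For $z$ and its ancestors, let $\Delta\mathrm{lo}_v,\Delta\mathrm{hi}_v\in\{0,1\}$ be the increases from $u^v$ to $u^vy$. We compute them upwards.

- If $z$ is a leaf, both increases at $z$ are $1$. Otherwise $y$ starts a new block of $z$, and they are given in the proof of Proposition 3. A junction is created iff $z$ is a concatenation and $y$ is below its right child.
- At a binary node $v$ above $z$, with child $c$ on the path, $\Delta\mathrm{lo}_v=\Delta\mathrm{lo}_c$. Also $\Delta\mathrm{hi}_v=\Delta\mathrm{hi}_c$ if $c$ is loose, and $\Delta\mathrm{hi}_v=0$ otherwise.
- At an iteration $v$ with child $c$, we have $\Delta\mathrm{lo}_v=1$ iff $\Delta\mathrm{lo}_c=1$, $n_v<\infty$ and $\alpha_v=0$. We have $\Delta\mathrm{hi}_v=1$ iff $\Delta\mathrm{hi}_c=1$ and $\beta_v=m_v-1$.

Since $u$ is viable, Lemma 5 and Corollary 6 show that $uy$ is viable iff both of the following hold.

- If $z$ is binary, the last block of $u^z$ is valid, and $y$ is open for the child of $z$ containing it.
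- $\Delta\mathrm{lo}_v=0$ for the root and for every tight node $v$ among $z$ and its ancestors.

The first condition is decided using part (1), and the second is read off the increases.

If $uy$ is viable, update each iteration $v$ above $z$ as follows. Add $\Delta\mathrm{lo}_c$ to $\alpha_v$ modulo $n_v$, if $n_v$ is finite. Add $\Delta\mathrm{hi}_c$ to $\beta_v$ modulo $m_v$. If $\gamma_v\neq1$, add $\Delta\mathrm{hi}_v-\Delta\mathrm{lo}_v$ to $\gamma_v$. The result equals $d_v(u^vy)$, and lies in $\{-1,0,1\}$ by Lemma 7(1). The triples below $z$ are those of the word $y$. ∎

*Proof of Theorem 2.* The states are an initial state, a rejecting sink, and the summaries of nonempty viable words. From the initial state, $y$ leads to $\sigma(y)$ if $y$ is viable, and to the sink otherwise. Transitions from summaries are given by Lemma 8(2), again going to the sink when the word is not viable. The initial state accepts iff $r$ is nullable. A summary $\sigma(u)$ accepts iff $u$ is valid for the root, which Lemma 8(1) decides. By Corollary 6, this DFA recognizes $\bar L(r)$.

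A summary has $O(|r|)$ bits. The triple of $v$ takes at most $\mu_v$ values if $m_v=1$, and at most $3\mu_v^2\le\mu_v^4$ values if $m_v\geq 2$. So there are at most $\sum_x\prod_v\mu_v^4\le\|r\|^4$ summaries.

The automaton avoids the sink exactly on viable words. If $r$ is deterministic, then from each state at most one position with a given label $a$ avoids the sink. On input $a$, take that transition if it exists, and go to the sink otherwise. This gives a DFA for $L(r)$. ∎

#### 3.3.1 Construction on the Running Example

The table shows the run of $r_0$ on $a^6bb$. The second row gives $\mathrm{lo}$ and $\mathrm{hi}$ at the union node.

| prefix | $a$ | $a^2$ | $a^3$ | $a^4$ | $a^5$ | $a^6$ | $a^6b$ | $a^6bb$ |
|---|---|---|---|---|---|---|---|---|
| lo, hi | 1,0 | 1,1 | 1,1 | 2,2 | 2,2 | 2,3 | 3,4 | 4,5 |
| inner $\alpha,\beta,\gamma$ | 1,1,−1 | 2,0,0 | 0,1,0 | 1,0,0 | 2,1,0 | 0,0,1 | none | none |
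| outer $\alpha,\beta,\gamma$ | 1,0,−1 | 1,1,−1 | 1,1,−1 | 2,2,−1 | 2,2,−1 | 2,0,0 | 3,1,0 | 0,2,0 |

The last three prefixes are accepted. After $a^6bb$ the outer $\alpha$ is $0$, so any further letter increases $\mathrm{lo}_{\rm root}$ and leads to the sink.

#### 3.3.2 Worst Case Complexity

To show $L(e)\not\subseteq L(f)$, guess a word of positions of $e$ one at a time. Run the DFA for $\bar L(e)$ on the positions and the DFA for $L(f)$ on their labels. Stop when the first accepts and the second does not. Only two states are stored, so the problem is in NPSPACE, which equals PSPACE and is closed under complement. This proves the membership part of Theorem 1.

Exploring the same product explicitly gives the second claim below.

**Corollary 9.** *Equivalence of deterministic expressions is in PSPACE. Inclusion and equivalence are decidable in time polynomial in the sizes and the unfolded sizes. In particular, they are in P when bounds are written in unary and counters are nested to a bounded depth.*

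**Remark 10.** One copy of each counter does not suffice. Let $r=(a^{[1,2]}+b)^{n}$, so $\|r\|=3n$. For $i\geq0$, $h\ge1$ and $2i+h\le n$, the word $a^{2i}b^hb^t$ is in $L(r)$ iff $n-t\in[i+h,2i+h]$. These intervals are pairwise distinct, so every DFA for $L(r)$ has $\Omega(n^2)$ states.

## 4 Hardness of Inclusion Checking

A *bounded one-counter automaton* has locations $0,\dots,k-1$, a bound $B$ written in binary, and a set $\Delta$ of transitions $(q,p,q')$ with $|p|\le B$. Such a transition leads from the configuration $(q,c)$ to $(q',c+p)$, provided $c$ and $c+p$ are in $[0,B]$.

Fearnley and Jurdziński [2] proved that it is PSPACE-complete to decide whether location $k-1$ is reachable from $(0,0)$. Their formulation also has guards and a target counter value. Both amount to inequality tests, which, as they note, can be simulated by adding and subtracting constants. We may assume that $k\ge2$ and that $k-1$ has no outgoing transition. By adding loops with $p=0$, we may assume that every other location has one.

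**The expressions.** Let $\Sigma=\Delta\cup\{g,\#\}$. Inside expressions, $\Sigma$ denotes the sum of all letters. For $q<k-1$, let $T_q$ be the sum of the transitions leaving $q$, and let $T_{k-1}=g$. Put $H=B+1$ and $M=2Hk$. For $\tau=(q,p,q')$, put
$$J_\tau=M+2H(q'-q)+p,$$
so that $2\le J_\tau<2M$. Define
$$e=\big(T_0^{H}\,\#^H\,T_1^{H}\,\#^H\cdots T_{k-1}^{H}\,\#^H\big)^*\,\#^{2M},\qquad f=\Big(\sum_{\tau\in\Delta}\tau\,\Sigma^{J_\tau-1}\Big)^*\,\#\,\Sigma^*.$$
Both are flat and can be computed in polynomial time.

Both are also strongly deterministic. Every counter has the form $Y^t$, with $Y$ a sum of distinct letters. The number of letters read in it determines whether it continues, and the next letter determines the summand. The other choices occur when an outer star may start an iteration or be left, and there the alternatives begin with different letters. The final $\Sigma^*$ is followed by nothing.

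**Lemma 11.** *Location $k-1$ is reachable from $(0,0)$ iff $L(e)\not\subseteq L(f)$.*

*Proof.* Number the letters of a word from $0$. The expression $f$ describes a pointer that starts at index $0$ and moves forward by $J_\tau$ whenever it reads a letter $\tau\in\Delta$. A word is in $L(f)$ iff this pointer reaches a $\#$.

A word of $L(e)$ consists of some number $R$ of rounds of length $M$, followed by the padding $\#^{2M}$. The pointer moves only from indices below $RM$, and by less than $2M$. So it stays inside the word, and eventually stops on $\#$ or on $g$. Hence the word is outside $L(f)$ iff the pointer stops on $g$.

For $i<R$ and $c\in[0,B]$, let the index $iM+2Hq+c$ represent the configuration $(q,c)$ in round $i$. These indices carry letters of $T_q$, and all other indices carry $\#$. Suppose the pointer is at such an index and reads $\tau=(q,p,q')$. It moves to
$$(i+1)M+2Hq'+(c+p),\qquad\text{where }-H<c+p<2H.$$
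If $c+p\notin[0,B]$, this index lies in a run of $\#$ adjacent to the section of $q'$, or in the padding. If $c+p\in[0,B]$, it represents $(q',c+p)$ in round $i+1$, or lies in the padding. So until it reads $\#$, the pointer follows a run of the automaton from $(0,0)$. If it stops on $g$, then location $k-1$ is reachable.

Conversely, let $\tau_0\cdots\tau_{R-2}$ be a run from $(0,0)$ to location $k-1$. Take a word of $L(e)$ with $R$ rounds in which, for $i\le R-2$, round $i$ has the section of the source of $\tau_i$ filled with $\tau_i$. The pointer follows the run and reads $g$ in round $R-1$. ∎

Since PSPACE is closed under complement, this proves case (a) of Theorem 1.

For case (b), replace each $Y^t$ by $Y^{(t)}$, where
$$Y^{(1)}=Y,\qquad Y^{(2s)}=(Y^{(s)})^2,\qquad Y^{(2s+1)}=Y^{(2s)}\,Y.$$
This expression defines the same language and contains $O(\log t)$ copies of $Y$. The index of a letter within it determines the copy of $Y$ used and the values of all its counters. So strong determinism is preserved, and Theorem 1 is proved.

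## 5 Inclusion of XML Schemas

We use the usual abstraction of XML Schema by single-type grammars, which leaves out attributes, data values and `all` groups. A *schema* has a finite set $T$ of types, a root type $t_0$ and a function $\delta:T\times\Sigma\to T$. Each type $t$ has a content model $\rho(t)$, which is a deterministic expression or $\varepsilon$.

In a finite ordered tree, the root gets type $t_0$. A child labelled $a$ of a node of type $t$ gets type $\delta(t,a)$. The tree *conforms* if, at every node of type $t$, the labels of the children form a word of $L(\rho(t))$.

**Theorem 12.** *Inclusion of schemas is PSPACE-complete, and equivalence of schemas is in PSPACE.*

*Proof.* For hardness, use $e$ and $f$ as the content models of the two roots, and give all children the content model $\varepsilon$.

For membership we follow the standard reduction to content models [11]. Let $S,S'$ be the two schemas. Call a type of $S$ *productive* if some tree conforms when its root is given that type. Let $L_t$ be the set of words of $L(\rho(t))$ that use only letters $a$ with $\delta(t,a)$ productive. A type $t$ is productive iff $L_t\ne\emptyset$, and the productive types are computed as the least fixed point of this condition.

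Let $\mathcal R$ be the least set of pairs that contains $(t_0,t_0')$ and contains $(\delta(t,a),\delta'(t',a))$ whenever it contains $(t,t')$ and $a$ occurs in a word of $L_t$. If $t_0$ is productive, $\mathcal R$ consists exactly of the pairs of types that $S$ and $S'$ assign to nodes of trees conforming to $S$. The words of children that occur with the pair $(t,t')$ are exactly those of $L_t$. Hence inclusion holds iff $L_t\subseteq L(\rho'(t'))$ for all $(t,t')\in\mathcal R$. This also covers unproductive $t_0$, for which $L_{t_0}$ is empty.

The procedure makes polynomially many tests. Each is a reachability question in the automata of Theorem 2, restricted to a subalphabet, and so is decidable in polynomial space. ∎

## 6 Discussion and Conclusion

Gelade, Gyssens and Martens [3] translate expressions into counter automata, which are deterministic exactly for strongly deterministic expressions. Theorem 2 shows that a second copy of each counter and one flag extend deterministic evaluation to all expressions allowed by XML Schema. It also gives one-pass validation with $O(|r|)$ bits of stored state. Holík et al. [6] obtain fast matching for a class of flat expressions that need not be deterministic, by storing sets of counter values. Such sets can have exponential size, so they do not yield a PSPACE bound for inclusion. Latte and Niewerth [10] study the opposite translation, from DFA to deterministic expressions with counting.

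Keeping only extremal values along a tree, and exploring the resulting automaton on the fly, is the method of [9]. Lemma 4 has an unordered predecessor: Staworko et al. [13] test membership for single-occurrence bag expressions by computing an interval of possible repetition counts. Kilpeläinen and Tuhkanen [8] reason about ranges of iteration counts in order to test determinism. What we add is the ordered version with its treatment of prefixes, and the Bounding Lemma, which makes the computation finite-state. In the lower bound, the counter is stored as the offset between two expressions. This resembles its encoding as the difference of two clocks by Haase, Ouaknine and Worrell [5].

We have not determined the exact complexity of equivalence. Corollary 9 places it in PSPACE, but our lower bound does not transfer, because $e+f$ need not be deterministic. We leave open (i) that question, (ii) inclusion for deterministic expressions with both counting and nested interleaving, and (iii) the optimal exponent in Theorem 2, which lies between $2$ and $4$.

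## Appendix A: Proofs in Section 3.1

### A.1 Proof of Lemma 4

We use induction on $v$. At a leaf, $K_v(u)=\{|u|\}$.

**Iterations.** Let $c$ be the child of $v$. By (1), $N_v^{\,k}$ is the union of the sets $N_c^{\,j}$ with $j\in[km_v,kn_v]$. So $k\in K_v(u)$ iff $K_c(u)$ meets $[km_v,kn_v]$.

If $u$ is not valid for $c$, there is no such $k$. Otherwise $K_c(u)$ is the nonempty interval $[\mathrm{lo}_c(u),\mathrm{hi}_c(u)]$. The two intervals meet iff $\mathrm{lo}_c(u)\le kn_v$ and $km_v\le\mathrm{hi}_c(u)$. For $k\geq1$, this is equivalent to $\mathrm{lo}_v(u)\le k\le\mathrm{hi}_v(u)$. Since $\mathrm{lo}_v(u)\ge1$, both assertions follow.

**Binary nodes.** By the description of $N_v$ in Section 2.1, a factorization of $u$ into words of $N_v$ is obtained in two steps.

1. Split each block $u_i$ into words of $N_{c_i}$, which we call *pieces*.
2. Choose a set of junctions, and at each of them *glue* the two adjacent pieces into one factor. Every piece of a tight child must be glued.

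The number of factors is the number of pieces minus the number of glued junctions.

A piece of the left child can be glued only if it ends its block and another block follows. A piece of the right child can be glued only if it begins its block and another block precedes. So a factorization exists only if (V1), (V3) and (V4) hold and each block of a tight child can be taken as a single piece. By induction, for a valid block the last condition is (V2). Conversely, if (V1)–(V4) hold, take each block of a tight child as one piece, split the others in any valid way, and glue all junctions. This gives a factorization.

It remains to compute $K_v(u)$ for valid $u$. We use that a sum of nonempty integer intervals is an interval.

If both children are loose, the number of pieces of each $u_i$ ranges over $[\mathrm{lo}_{c_i}(u_i),\mathrm{hi}_{c_i}(u_i)]$. The number of glued junctions ranges over $[0,j(u)]$. These choices are independent, so $K_v(u)=[\mathrm{lo}_v(u),\mathrm{hi}_v(u)]$.

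Suppose instead that $s\in\{1,2\}$ children are tight. Every junction is then adjacent to a piece of a tight child, and must be glued. By (V3) and (V4), each tight child has exactly $j(u)$ blocks, each consisting of one piece. The blocks of a loose child are split independently. So $K_v(u)$ is an interval with minimum $\sum_i\mathrm{lo}_{c_i}(u_i)-j(u)=\mathrm{lo}_v(u)$. Its maximum is
$$\sum_{i:\ c_i\text{ loose}}\mathrm{hi}_{c_i}(u_i)+(s-1)\,j(u)=\mathrm{hi}_v(u).\qquad∎$$

### A.2 Proof of Lemma 5

The listed conditions are necessary by Lemma 4. For (V2), note that $\mathrm{lo}$ is at least $1$ and never decreases, by Proposition 3.

We now show by induction on $v$ that a word $u$ satisfying the conditions is a prefix of a word of $N_v^{\,\mathrm{lo}_v(u)}$. This gives both their sufficiency and the first assertion. The case of a leaf is trivial.

**Iterations.** Let $c$ be the child, $j=\mathrm{lo}_c(u)$ and $k=\mathrm{lo}_v(u)$, so that $j\le kn_v$. By induction, $u$ is a prefix of a word of $N_c^{\,j}$. Since $N_c\neq\emptyset$, it is also a prefix of a word of $N_c^{\,j'}$ for $j'=\max(j,km_v)$. As $j'\in[km_v,kn_v]$, this word lies in $N_v^{\,k}$.

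**Binary nodes.** By Lemma 4, split each block $u_i$ other than the last into $\mathrm{lo}_{c_i}(u_i)$ pieces. By induction, extend the last block $u_\ell$ to a word consisting of $\mathrm{lo}_{c_\ell}(u_\ell)$ pieces. Glue all junctions. If the last block belongs to a tight left child, append a word of $N_{\rm right}$ and glue it to the last piece.

By (V2) and (V3), every piece of a tight child is now glued. The result is an extension of $u$ factorized into $\sum_i\mathrm{lo}_{c_i}(u_i)-j(u)=\mathrm{lo}_v(u)$ words of $N_v$. ∎
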